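\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\ac}{{\rm ac}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\Tr}{{\rm Tr}}

\title{{\Large\bf Asymptotic velocity of disordered quantum walks in every
dimension: an approach based on rank-one scattering and topological indices}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract}.
We prove a weak limit theorem for quantum walks with static random phases. It
holds in every dimension and for every finite-range walk with a connected
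transition graph. The disorder may be arbitrarily weak, and may be of Bernoulli
type. The theorem also covers the boundary states of a half-space in a gap of
the bulk spectrum.
Firstly, we show that on the absolutely continuous subspace every covariant
conserved quantity is a function of the quasi-energy.
Secondly, we show that the asymptotic velocity of any stationary walk vanishes
on the singular subspace.
Thirdly, we deduce that the velocity at quasi-energy $\theta$ is
$\iota/\kappa(\theta)$, where $\iota$ is the topological index vector and
$\kappa$ is the absolutely continuous density of states. Thus a walk of index
zero has no ballistic motion, and a walk of non-zero index has no ballistic
motion in any direction other than that of $\iota$.
Finally, we apply the result to the edge states of the Asb\'oth--Edge model with
disorder, and give the corresponding statements for discrete Schr\"odinger
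operators.
\end{small}

\section{Introduction}
A translation-invariant quantum walk spreads linearly in time. If $X_n$ is its
position after $n$ steps, then $X_n/n$ converges in law to the distribution of
the group velocity \cite{Konno,GJS}. Endo, Konno, Obuse and Segawa \cite{EKOS}
connected this weak limit theorem with topological phases. For the half-plane
walk of Asb\'oth and Edge \cite{AE} (the AE model), they computed the limit law
along the boundary, traced it to the edge states, and recovered the dispersion
relation from it. Their method rests on the Fourier transform. A topological
number, however, matters mainly because it survives disorder, and disorder
removes both the Fourier transform and the group velocity. One therefore wants
to know the limit law of a disordered walk, and what the topological number has
to do with it.

Earlier results answer this in special regimes. Walks with static random phases
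are localized in one dimension \cite{JM,ASW}, and in higher dimensions for coins
close to confining ones \cite{Joye,JSW}. Pure point spectrum excludes ballistic
motion \cite{Simon,CFV}. For the disordered two-dimensional split-step walk with
general coins there is the numerical study \cite{EA}. In the opposite direction,
a non-zero index \cite{GNVW} forces some absolutely continuous spectrum on a
line or along an edge \cite{ABJ}, see also \cite{BY}, but this does not give the
limit law. If the coins are redrawn at every step, then the averaged dynamics is
Markovian and the drift is the index divided by the number of internal states
\cite{AVWW}. For static disorder in higher dimensions, a ballistic ``chiral
metal'' was predicted on the surface of layered quantum Hall systems
\cite{CD,BF}. To our knowledge, no weak limit theorem has been available for
static disorder and general coins in dimension $d\ge2$.

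The aim of this paper is to prove one. We show that the asymptotic velocity is
\begin{equation}\label{main}
 V=\frac{\iota}{\kappa(U)}\,P_{\ac}
\end{equation}
(Theorem~\ref{thm:main}). Here $U$ is the time evolution, $P_\ac$ is the
projection onto its absolutely continuous subspace, $\iota\in\mathbb R^d$ is the
index, and $\kappa$ is the absolutely continuous density of states. For a walk
with $N$ internal states this gives three behaviors:
\begin{enumerate}
\item if $\iota=0$, then $X_n/n\to0$;
\item if $\iota\ne0$, then the limit law is carried by the half-line
$[0,\infty)\,\iota$, and is determined by $\kappa$ and the spectral measure of
the initial state;
\item if the phases are independent and uniform, then $X_n/n\to\iota/N$ for
every initial state.
\end{enumerate}
The disorder only has to be present. We need no localization estimate, no small
parameter and no regularity of the distribution.

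The proof has two steps. We first prove an ergodic theorem
(Theorem~\ref{thm:erg}): on the absolutely continuous subspace, the time average
of any covariant observable is a function of $U$. The reason is that the
averages over the past and over the future coincide. Hence they commute with the
scattering operator that describes a change of one phase, and the disorder makes
enough such changes available. We then prove that the singular subspace carries
no velocity (Theorem~\ref{thm:sing}), by bounding the flux through a surface by
the number of open channels. After these steps $V$ is a function of $U$, and the
index determines that function.

Several of the tools are borrowed. The comparison of cyclic subspaces under
rank-one perturbations is in the spirit of Simon--Wolff \cite{SW} and
Jak\v si\'c--Last \cite{JL}. The principle that randomness obstructs
reflectionless motion is that of Kotani theory \cite{KS,BRS}, which is
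one-dimensional. The inverse density of states appears as a velocity for
one-dimensional quasi-periodic Schr\"odinger operators in \cite{Ka,GK}.
Lemma~\ref{lem:index} is the usual quantization of edge currents \cite{KRS}.
Our method gives no rate of convergence and does not describe the fluctuations
around \eqref{main}. In a half-space it applies to the gaps of the bulk
spectrum, and we make no claim about the other quasi-energies there.

The rest of the paper runs as follows. Sect.~2 defines the model. Sect.~3
connects conserved quantities with scattering theory. Sect.~4 treats the index
and the singular spectrum. Sect.~5 gives the limit theorem and its consequences,
and Sect.~6 treats Schr\"odinger operators.

\section{Model}
\subsection{Graph and time evolution}
Let $d\ge1$ and let $\cJ$ be a finite or countable set. We call the elements
$a=(x,j)$ of $\Z^d\times\cJ$ arcs. If $|\cJ|=N<\infty$, we obtain a walk on
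$\Z^d$ with $N$ internal states. An infinite $\cJ$ allows for a half-space: then
$\Z^d$ is the boundary, and $j$ records the depth and the internal state.
\begin{enumerate}
\item Total Hilbert space: $\cH=\ell^2(\Z^d\times\cJ)$, with standard basis
$\delta_a$. We write $\Pi_a$ for the projection onto $\delta_a$, and
$X=(X^1,\dots,X^d)$ for multiplication by $x$.
\item Time evolution:
\[ U=DW,\qquad D\delta_a=e^{i\omega_a}\delta_a .\]
Here $W$ is unitary and has range $r$, that is,
$\langle\delta_{(x,i)},W\delta_{(y,j)}\rangle=0$ for $|x-y|_\infty>r$. The pair
$(W,D)$ is random, and its law is stationary and ergodic under the translations
of $\Z^d$. The operator $W$ may be non-random.
\item Distribution: for a unit vector $\psi$, the position $X_n$ has the law
\[ {\rm Prob}(X_n=x)=\sum_j|\langle\delta_{(x,j)},U^n\psi\rangle|^2. \]
\end{enumerate}
Two distinct arcs $a,b$ are neighbors if $W_{ab}\neq0$ or $W_{ba}\ne0$. We
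assume the following.
\begin{itemize}
\item[(A1)] The graph so defined is almost surely connected.
\item[(A2)] For every arc $c$, the conditional law of $e^{i\omega_c}$, given $W$
and all the other phases, is almost surely not a point mass.
\end{itemize}
Assumption (A2) holds for non-constant i.i.d.\ phases independent of $W$. It
also holds for a coined walk whose coins are i.i.d.\ with a density on
${\rm U}(N)$, if we put the phases of the rows of the coins into $D$.

\subsection{Trace and spectral window}
Let $\cM$ be the von Neumann algebra of essentially bounded random operators on
$\cH$ that are covariant under translations. It has the faithful normal
semifinite trace
\[ \cT(B)=\sum_{j\in\cJ}\E\langle\delta_{(0,j)},B\delta_{(0,j)}\rangle .\]
We regard functions of $U$ as functions of the quasi-energy $\theta$, where
$U=e^{i\theta}$, and put $dm=d\theta/2\pi$. Let $P_K$ be the spectral projection
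of $U$ onto $K$. Let $P_\ac$ and $P_{\rm s}$ be the projections onto the
absolutely continuous subspace $\cH_\ac$ and the singular subspace. We fix an
open interval $I$ of the circle, or the whole circle, such that
\begin{itemize}
\item[(A3)] $\cT(P_K)<\infty$ for every compact $K\subset I$.
\end{itemize}
For finite $\cJ$ we take the whole circle. In a half-space $I$ is a gap of the
bulk spectrum.

Let $w_{ab}(\theta)$ be the density, with respect to $m$, of the absolutely
continuous part of the measure $K\mapsto\langle\delta_a,P_K\delta_b\rangle$. Put
$w_a=w_{aa}$, so that $|w_{ab}|^2\le w_aw_b$. The absolutely continuous density
of states is
\[ \kappa(\theta)=\sum_{j\in\cJ}\E\,w_{(0,j)}(\theta). \]

\subsection{Time averages}
For $B\in\cM$ we set $M^\pm_n(B)=\frac1n\sum_{k=0}^{n-1}U^{\mp k}BU^{\pm k}$.
\begin{lemma}\label{lem:avg}
There is $\bar B=\bar BP_I\in\cM$, commuting with $U$, such that almost surely
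both $M^+_n(B)P_I$ and $M^-_n(B)P_I$ converge strongly to $\bar B$. For compact
$K\subset I$, the operator $\bar BP_K$ is the orthogonal projection of $BP_K$ in
$L^2(\cT)$ onto the elements that commute with $U$. In particular
\begin{equation}\label{trace}
 \cT(\bar BQ)=\cT(BQ)\qquad\text{if } Q=QP_K\in\cM\text{ commutes with }U .
\end{equation}
\end{lemma}
\begin{proof} See Appendix A. \end{proof}
The current $J=U^*XU-X=W^*[X,W]$ has bounded self-adjoint components
$J_1,\dots,J_d\in\cM$. We call $V=\bar J$ the asymptotic velocity, because
\begin{equation}\label{heis}
 U^{-n}XU^n=X+nM_n^+(J).
\end{equation}

\section{Connecting with scattering theory}
\begin{theorem}\label{thm:erg}
Assume {\rm(A1)--(A3)}. For every $B\in\cM$ there is a non-random bounded
function $f$ on $I$ such that, almost surely,
\[ \bar B\,P_\ac=f(U)\,P_IP_\ac . \]
In particular, every element of $\cM$ that commutes with $U$ is a function of
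$U$ on $P_I\cH_\ac$.
\end{theorem}

\subsection{Changing one phase}
In this subsection $U$ is fixed. For an arc $c$ we put $U_t=e^{it\Pi_c}U$ and
$\lambda=e^{-it}$. We write $w^t_{ab}$ for the densities of $U_t$.

\begin{lemma}\label{lem:density}
Let $b$ be a neighbor of $c$. There are functions $h,p,q$ of $\theta$, not
depending on $t$, such that for each $t$ and a.e.\ $\theta$,
\begin{equation}\label{dens}
 w_c^t=\frac{1-|h|^2}{|1-\lambda h|^2},\qquad
 w^t_{cb}=\frac{(p-\bar qh)+\bar\lambda(\bar q-p\bar h)}{|1-\lambda h|^2}.
\end{equation}
Hence the set $\{w_c^t>0\}$ does not depend on $t$. For a.e.\ $\theta$ in this
set, the right-hand side of the second formula vanishes for at most one
$\lambda$.
\end{lemma}
\begin{proof}
For $|z|<1$ let $G^t=(1-zU_t^*)^{-1}$ and $G=G^0$. The density $w^t_{ab}$ is the
radial limit of $(G^t+G^{t*}-1)_{ab}$. Put
\[ h=1-1/G_{cc},\qquad p=(1-h)G_{cb},\qquad q=(1-h)G_{bc}. \]
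Since ${\rm Re}\,G_{cc}>1/2$, we have $|h|<1$ in the disk, and $h(0)=0$. The
resolvent identity $G^t=G+(\lambda-1)(G-1)\Pi_cG^t$ gives
\begin{equation}\label{Gt}
 G^t_{cc}=\frac1{1-\lambda h},\qquad G^t_{cb}=\frac{p}{1-\lambda h},\qquad
 G^t_{bc}=\frac{\lambda q}{1-\lambda h}.
\end{equation}
Taking radial limits gives \eqref{dens}. Suppose that $|h(\theta)|<1$ and that
both coefficients in the numerator of $w^t_{cb}$ vanish. Then $p=p|h|^2$, so
$p(\theta)=q(\theta)=0$. But $G_{cb}'(0)=\overline{U_{bc}}$ and
$G_{bc}'(0)=\overline{U_{cb}}$, so one of $p,q$ is not identically zero. Both
belong to the Nevanlinna class, and a non-zero function of this class has
non-zero radial limits almost everywhere.
\end{proof}

Let $U'=U_t$ with $\lambda\ne1$; primes will refer to $U'$. Let $\cH_c$ be the
closed span of $\{U^k\delta_c\}_{k\in\Z}$. It is also the cyclic subspace of
$\delta_c$ for $U'$, and $U=U'$ on $\cH_c^\perp$. We use the Birman--Kre\u\i n
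theorem \cite{BK,Y}: for unitary operators with trace class difference, the
strong limits
\[ \Omega_\pm=\lim_{n\to\pm\infty}U'^{-n}U^nP_\ac \]
exist, map $\cH_\ac$ unitarily onto $\cH'_\ac$, and intertwine $U$ with $U'$.
Here they are the identity on $\cH_c^\perp\cap\cH_\ac$, and they map
$P_\ac\cH_c$ onto $P'_\ac\cH_c$.

\begin{lemma}\label{lem:wave}
The kernel of $\Omega_+-\Omega_-$ in $\cH_\ac$ is $\cH_c^\perp\cap\cH_\ac$.
\end{lemma}
\begin{proof}
The kernel contains $\cH_c^\perp\cap\cH_\ac$ and reduces $U$. Its intersection
with $P_\ac\cH_c\cong L^2(w_c\,dm)$ therefore consists of the functions
supported in some set $\Delta\subset\{w_c>0\}$. Suppose that $m(\Delta)>0$. By
Lemma~\ref{lem:density} there is $\Delta_0\subset\Delta$ of positive measure on
which $w_c$ and $w_c'$ are positive and bounded. Put
$\psi=P_{\Delta_0}P_\ac\delta_c$ and $\phi=P'_{\Delta_0}P'_\ac\delta_c$.
Telescoping $U'^{-n}U^n$ and using Parseval's identity, we get
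\[
 \langle\phi,(\Omega_+-\Omega_-)\psi\rangle
 =(1-e^{it})\sum_{k\in\Z}\langle U'^k\phi,\delta_c\rangle
   \langle\delta_c,U^k\psi\rangle
 =(1-e^{it})\int_{\Delta_0}w'_cw_c\,dm\ne0 .
\]
This contradicts the choice of $\Delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:erg}}
{\bf Step 1: local observables.}
Call $B\in\cM$ local if a change of one phase changes $B$ by a compact operator.
Consider the operators whose columns $B\delta_{(0,j)}$ have altogether finitely
many non-zero entries, each a bounded function of $W$ and of finitely many
phases. These operators are local and dense in $L^2(\cT)$. For compact
$K\subset I$, the map $BP_K\mapsto\bar BP_KP_\ac$ is a contraction in
$L^2(\cT)$, and the operators $f(U)P_KP_\ac$ with $f\in L^2(\kappa\,dm)$ form a
closed subspace. So it suffices to treat a local self-adjoint $B$. We write
$A=\bar B$.

\medskip\noindent
{\bf Step 2: each arc has a label.}
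A \emph{switch} at $c$ redraws $e^{i\omega_c}$ from its conditional law,
conditioned on being different from its present value. This is possible by (A2).
The law of the new configuration is absolutely continuous with respect to the
original law. Hence every almost sure statement remains true after finitely many
switches.

Let $U'$ be obtained by a switch at $c$, and let $\phi,\psi\in P_I\cH_\ac$. As
$k\to\pm\infty$, we have $U'^k\Omega_\pm\psi-U^k\psi\to0$ in norm. Also
$U^k\psi\to0$ weakly, so $(B'-B)U^k\psi\to0$. Lemma~\ref{lem:avg} now gives
\[
 \langle\Omega_\pm\phi,A'\Omega_\pm\psi\rangle
 =\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}
   \langle U^{\pm k}\phi,BU^{\pm k}\psi\rangle=\langle\phi,A\psi\rangle .
\]
Since $A$ and $A'$ vanish at quasi-energies outside $I$, it follows that
\begin{equation}\label{inter}
 A'\Omega_\pm=\Omega_\pm A\qquad\text{on }\cH_\ac .
\end{equation}
The same operators $A$ and $A'$ occur for both signs. Hence the kernel of
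$\Omega_+-\Omega_-$ is invariant under $A$. By Lemma~\ref{lem:wave} and
self-adjointness, $P_\ac\cH_c$ reduces $A$. On this subspace $U$ is cyclic and
commutes with $A$, so
\[ AP_\ac\delta_c=f_c(U)P_\ac\delta_c \]
for a real function $f_c$ on $\{w_c>0\}$. The function $f_c$ is a ratio of
radial limits of Poisson integrals, so it is jointly measurable in $\theta$ and
the configuration. We say that $c$ has the \emph{label} $f_c(\theta)$ at
$\theta$ if $w_c(\theta)>0$, and has no label otherwise.

The measure $K\mapsto\langle\delta_b,P_KP_\ac A\delta_c\rangle$ has density
$f_cw_{bc}$, and also density $f_bw_{bc}$. Thus, for a.e.\ $\theta$,
\begin{equation}\label{same}
 w_{bc}(\theta)\ne0\ \Longrightarrow\ b\text{ and }c\text{ have labels, and
 these are equal.}
\end{equation}

\medskip\noindent
{\bf Step 3: the effect of a switch.}
Let $U'$ be obtained by a switch at $c$. For a.e.\ $\theta$ at which $c$ has a
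label, the following hold.
\begin{itemize}
\item[(i)] The arc $c$ has the same label for $U'$.
\item[(ii)] An arc $b$ whose label differs from that of $c$ has the same label
for $U'$ as for $U$.
\item[(iii)] If $b$ is a neighbor of $c$, then $w_{cb}\ne0$ or $w'_{cb}\ne0$.
\end{itemize}
Statement (iii) is Lemma~\ref{lem:density}. For (i), the same lemma gives
$w'_c>0$, and \eqref{inter} gives $A'=\Omega_+f_c(U)\Omega_+^*=f_c(U')$ on
$P'_\ac\cH_c$.

For (ii), let $\Delta$ be the set where $b$ and $c$ have different labels, and
put $\psi=P_\Delta P_\ac\delta_b$. By \eqref{same}, $w_{cb}=0$ on $\Delta$, so
$\psi\perp\cH_c$. Let $Q$ be the projection onto $\cH_c^\perp$, where $U=U'$.
Then
\[ \psi=QP_\Delta P_\ac\delta_b=QP'_\Delta P'_\ac\delta_b . \]
The spectral density of $\psi$ is $w_b1_\Delta$ for both $U$ and $U'$, so
$w'_b\ge w_b>0$ on $\Delta$. By \eqref{inter} we have
$A'\psi=\Omega_+A\psi=f_b(U')\psi$. By Step 2, $A'$ commutes with $Q$ on
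$\cH'_\ac$, so we also have $A'\psi=f'_b(U')\psi$. Hence $f'_b=f_b$ on $\Delta$.

\medskip\noindent
{\bf Step 4: all labels agree.}
Fix distinct arcs $a=c_0,c_1,\dots,c_l=b$, and work on the event that they form
a path in the graph. This event depends only on $W$. Starting from the given
configuration, we either switch or do not switch at $c_0$, then at $c_1$, and so
on. This produces finitely many configurations. For a.e.\ $\theta$, the
statements \eqref{same} and (i)--(iii) hold for all of them.

Suppose that at such a $\theta$ the arcs $a$ and $b$ have labels $u\ne v$. We
claim that for each $i$ there is a configuration in which $c_i$ has the label
$u$ and $b$ has the label $v$. This holds for $i=0$. Given it for $i<l$, we
switch at $c_i$ if $w_{c_ic_{i+1}}(\theta)=0$, and do nothing otherwise. By (i)
and (ii) the two labels are unchanged, and by (iii) we now have
$w_{c_ic_{i+1}}(\theta)\ne0$. So $c_{i+1}$ has the label $u$ by \eqref{same}.
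This proves the claim. For $i=l$ it gives $u=v$, a contradiction.

There are countably many paths. By (A1), almost surely and for a.e.\ $\theta$,
all arcs that have a label have the same one.

\medskip\noindent
{\bf Step 5: the label is not random.}
For fixed $\theta$, the existence of a labelled arc and the value of the common
label are invariant under translations. By ergodicity they are almost surely
constant. Let $f(\theta)$ be this value, or $0$ if no arc has a label. Then
$|f|\le\|B\|$ and $AP_\ac\delta_c=f(U)P_IP_\ac\delta_c$ for all $c$.
\hfill$\square$

\section{Current, Topological Index, and Singular Spectrum}
In this section we use only stationarity, the finite range, and (A3).

\subsection{The index}
\begin{lemma}\label{lem:index}
There is $\iota\in\mathbb R^d$ such that
\begin{equation}\label{index}
 \cT(g(U)J)=\iota\int g\,dm\qquad\text{for all }g\in C_c^\infty(I).
\end{equation}
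\end{lemma}
\begin{proof}
We have $[X,U]=UJ$. If $Q\in\cM$ is of trace class and commutes with $U$, then
cyclicity gives $\cT(Q[X,U^k])=k\,\cT(QU^kJ)$ for $k\in\Z$. Summing a Fourier
series, we get $\cT(Q[X,h(U)])=-i\cT(Qh'(U)J)$ for smooth $h$.

Let $h,p\in C_c^\infty(I)$ with $hp=h$. The operator
\[ [X,h(U)]=[X,h(U)]\,p(U)+h(U)\,[X,p(U)] \]
is of trace class, and its diagonal entries vanish. Hence
\[ 0=\cT\big((h'p+hp')(U)J\big)=\cT(h'(U)J). \]
So the left-hand side of \eqref{index} vanishes whenever $\int g\,dm=0$.
\end{proof}
We call $\iota$ the index. For finite $\cJ$ it equals $\cT(J)$ and does not
depend on the phases. If moreover $W$ is translation invariant, its components
are the winding numbers of the determinant of the symbol of $W$. For a coined
walk in which the $j$-th internal state is shifted by $v_j\in\Z^d$, we have
\[ \iota=v_1+\dots+v_N \]
for every coin. In a half-space, $\iota$ is the edge index of the gap $I$.

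\subsection{The singular subspace carries no velocity}
\begin{theorem}\label{thm:sing}
For every stationary walk of finite range that satisfies {\rm(A3)}, we have
$VP_{\rm s}=0$ almost surely.
\end{theorem}
\begin{proof}
Let $K\subset I$ be compact, and let $Q\le P_K$ be a projection in $\cM$ that
commutes with $U$. For $|z|<1$ put
\[ R=\sqrt{1-|z|^2}\,(1-\bar zU)^{-1},\qquad p_a(z)=\|QR^*\delta_a\|^2 . \]
Then $RR^*$ is the Poisson kernel at $z$, evaluated at $U$, and $p_a$ is the
Poisson integral of the spectral measure of $Q\delta_a$. We claim that
\begin{equation}\label{landauer}
 |\cT(QRR^*J_1)|\le C\sum_{j\in\cJ}\E\min\{1,p_{(0,j)}(z)\},
\end{equation}
where $C$ depends only on $d$ and $r$.

Let $\chi$ be the projection onto the arcs with position in the box
$[-L,L)\times[0,L^2)^{d-1}$. Its two faces normal to the first axis have area
$S=L^{2(d-1)}$, and its other faces have total area $o(S)$ as $L\to\infty$. Put
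$\Phi=U^*\chi U-\chi$. Then $\|\Phi\|\le1$, and $\Phi$ acts only on the set
$\partial$ of arcs with position within distance $r$ of the boundary of the box.
With the unitary operator $\Theta=(U-z)(1-\bar zU)^{-1}$, a direct expansion
gives
\begin{equation}\label{blaschke}
 R^*\Phi R=\Theta^*\chi\Theta-\chi .
\end{equation}
Hence $Y=QR^*\Phi RQ$ satisfies $\|Y\|\le1$.

We first bound the trace norm of $Y$. Let $\Pi$ be the projection onto the arcs
$a\in\partial$ with $p_a\le1$, and let $k$ be the number of the other arcs in
$\partial$. It is finite almost surely, as $\sum_{a\in\partial}\E p_a<\infty$.
The operator $Y_0=QR^*\Pi\Phi\Pi RQ$ has trace norm at most
$\sum_{a\in\partial,\,p_a\le1}p_a$, and $Y-Y_0$ has rank at most $2k$. Since $Y$
is a contraction, $\|Y\|_1\le2k+\|Y_0\|_1$. Therefore
\begin{equation}\label{upper}
 \E\|Y\|_1\le2\sum_{a\in\partial}\E\min\{1,p_a\}
 \le CS\sum_j\E\min\{1,p_{(0,j)}\}.
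\end{equation}

Next let $\sigma$ be multiplication by $\sgn(x_1+1/2)$. We have
\[ \Tr(\sigma Y)=\sum_{a\in\partial}
 \langle\sigma QR^*\delta_a,\,QR^*\Phi\delta_a\rangle . \]
We keep only the arcs near the two large faces and at distance more than $2r$
from the other faces, and for these we replace $\sigma$ by the number
$\sigma(a)$. The expected error is $o(S)$. This follows from the Cauchy--Schwarz
inequality, the bound $\E\|QR^*\Phi\|_{\rm HS}^2=O(S)$, and the fact that
$\sum_j\E\|1_{\{|X^1|\ge L-r\}}QR^*\delta_{(0,j)}\|^2\to0$.

For $y\in\Z$ put $\Phi_y=U^*1_{\{X^1\ge y\}}U-1_{\{X^1\ge y\}}$, so that
$\sum_y\Phi_y=J_1$. On the arcs that we kept, $\Phi$ acts as $\Phi_{-L}$ near
the left face, where $\sigma=-1$, and as $-\Phi_L$ near the right face, where
$\sigma=1$. By stationarity, the sum of
$\E\langle\delta_a,QRR^*\Phi_y\delta_a\rangle$ over all arcs with given
$x_2,\dots,x_d$ equals $\cT(QRR^*J_1)$. Thus
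\[ \E\Tr(\sigma Y)=-2S\,\cT(QRR^*J_1)+o(S). \]
Since $|\Tr(\sigma Y)|\le\|Y\|_1$, this and \eqref{upper} prove
\eqref{landauer}.

Now put $z=\rho e^{i\theta}$ and integrate \eqref{landauer} over $\theta$. As
$\int RR^*\,dm=1$, we obtain
\[ |\cT(QJ_1)|\le C\sum_j\E\int
   \min\{1,p_{(0,j)}(\rho e^{i\theta})\}\,dm(\theta). \]
Suppose that $Q\le P_{\rm s}$. The Poisson integral of a singular measure tends
to zero almost everywhere, so each term on the right tends to zero as
$\rho\uparrow1$. The $j$-th term is at most $\E\|Q\delta_{(0,j)}\|^2$, which is
summable. Hence $\cT(QJ_1)=0$.

Finally we take $Q=P_KP_{\rm s}1_{(0,\infty)}(\pm V_1)$. By \eqref{trace},
$\cT(QV_1)=0$. Since $\cT$ is faithful, $V_1P_KP_{\rm s}=0$. The other
components are treated in the same way.
\end{proof}

\section{Asymptotic behavior of the quantum walk}
\subsection{The weak limit theorem}
\begin{theorem}\label{maintheorem}\label{thm:main}
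Assume {\rm(A1)--(A3)}. The following hold almost surely, for all unit vectors
$\psi\in P_I\cH$.
\begin{enumerate}
\item If $\iota=0$, then $V=0$, and $X_n/n$ converges in law to $0$.
\item If $\iota\ne0$, then $\kappa>0$ a.e.\ on $I$, and
$V=\iota\,\kappa(U)^{-1}P_IP_\ac$. For every bounded continuous function $F$ on
$\mathbb R^d$,
\begin{equation}\label{limitlaw}
 \lim_{n\to\infty}\sum_xF\Big(\frac xn\Big){\rm Prob}(X_n=x)
 =F(0)\|P_{\rm s}\psi\|^2
  +\int_IF\Big(\frac{\iota}{\kappa(\theta)}\Big)w_\psi(\theta)\,dm(\theta),
\end{equation}
where $w_\psi$ is the density of the absolutely continuous part of the spectral
measure of $\psi$.
\item If $\iota\ne0$ and the conditional laws in {\rm(A2)} are absolutely
continuous, then the spectrum of $U$ in $I$ is purely absolutely continuous.
\end{enumerate}
\end{theorem}
\begin{proof}
{\bf Proof of parts (1) and (2).}
By Theorems~\ref{thm:erg} and \ref{thm:sing}, $V=v(U)P_IP_\ac$ for a non-random
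bounded function $v:I\to\mathbb R^d$. By \eqref{trace} and \eqref{index},
\[ \int gv\kappa\,dm=\cT(g(U)V)=\cT(g(U)J)=\iota\int g\,dm
 \qquad(g\in C_c^\infty(I)). \]
Hence $v\kappa=\iota$ a.e.\ on $I$. Where $\kappa=0$, all the $w_a$ vanish
almost surely. This gives both statements about $V$ and the positivity of
$\kappa$.

Fix $\xi\in\mathbb R^d$, and put $Z_n=\xi\cdot X/n$, $B_n=\xi\cdot M_n^+(J)$ and
$V_\xi=\xi\cdot V$. By \eqref{heis}, the characteristic function of $X_n/n$ at
$\xi$ is $\langle\psi,e^{i(Z_n+B_n)}\psi\rangle$. Duhamel's formula gives
\[
 \|e^{i(Z_n+B_n)}\psi-e^{iZ_n}e^{iV_\xi}\psi\|
 \le\int_0^1\|(B_ne^{isZ_n}-e^{isZ_n}V_\xi)e^{isV_\xi}\psi\|\,ds .
\]
Here $e^{isZ_n}\to1$ strongly, the $B_n$ are uniformly bounded, and
$B_n\to V_\xi$ strongly on $P_I\cH$, which contains $e^{isV_\xi}\psi$. So the
right-hand side tends to zero, and the characteristic function converges to
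$\langle\psi,e^{i\xi\cdot V}\psi\rangle$. L\'evy's continuity theorem completes
the proof.

\medskip\noindent
{\bf Proof of part (3).}
For a.e.\ $\theta\in I$ we have $\kappa(\theta)>0$. By ergodicity, almost surely
some arc has $w_c(\theta)>0$. The conditional laws have no atoms. So
Lemma~\ref{lem:density} and Fubini's theorem show that, almost surely and for
a.e.\ $\theta$, the inequality $w_c>0$ implies $w_b>0$ for every neighbor $b$ of
$c$. By (A1), $w_c>0$ a.e.\ on $I$ for every arc $c$.

Fix $c$ and vary its phase as in Lemma~\ref{lem:density}. The singular part of
the spectral measure of $\delta_c$ is carried by the set where
${\rm Re}\,G^t_{cc}\to\infty$ radially. By \eqref{Gt}, its restriction to $I$ is
carried by
\[ Z=\{\theta\in I:\ |h(\rho e^{i\theta})|\to1\text{ as }\rho\uparrow1\}. \]
The set $Z$ does not depend on $t$, and $m(Z)=0$ by \eqref{dens}. The average of
$G^t_{cc}$ over $t$ is $1$, so the average of the spectral measures is $m$.
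Hence $Z$ has spectral measure zero for a.e.\ $t$, and therefore almost surely.
\end{proof}

\begin{corollary}\label{cor:uniform}
Let $|\cJ|=N<\infty$, and assume {\rm(A1)}. Let the phases be i.i.d., uniform on
the circle, and independent of $W$. Then almost surely $X_n/n$ converges in law
to $\iota/N$ for every initial state.
\end{corollary}
\begin{proof}
We may assume that $\iota\ne0$. Then $P_{\rm s}=0$ by part (3), so
$\int\kappa\,dm=N$. The operators $U$ and $e^{i\varphi}U$ have the same law for
every $\varphi$, so $\kappa$ is constant.
\end{proof}
For example, take the three-state walk on $\Z^2$ with steps $(1,1)$, $(1,-1)$
and $(-1,0)$, and any coin without zero entries. With uniform phases, all of its
probability moves with velocity $(1/3,0)$, however strongly the coin scatters
backward.

The inverse problem posed in \cite{EKOS} asks what the measured distribution
reveals about the spectrum. In the disordered model it has the following answer.
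\begin{corollary}
Let $|\cJ|=N<\infty$, and assume {\rm(A1)} and {\rm(A2)}. Let $\mu$ be the limit
law for the initial state $\delta_{(0,j)}$, averaged over $j$ and the disorder.
Then $\iota=N\int y\,d\mu(y)$. If $\iota\ne0$ and $\tilde\mu$ is the law of the
number $u$ defined by $y=u\iota$, then
\[ m\{\theta:1/\kappa(\theta)\in E\}=N\int_Eu\,d\tilde\mu(u)
 \qquad\text{for Borel sets }E\subset(0,\infty). \]
\end{corollary}
\begin{proof}
The average of $w_\psi$ over these initial states and the disorder is
$\kappa/N$. Insert this into \eqref{limitlaw}.
\end{proof}
So the limit law determines the index and the distribution of the values of
$\kappa$, and it contains no other information.

\subsection{The AE model with disorder}
Let $\Gamma$ be the time evolution of the AE model on
$\ell^2(\Z_+\times\Z;\mathbb C^2)$, with coin angles $\alpha$ and $\beta$, as in
\cite[Lemma~2]{EKOS}. We take $d=1$ for the direction along the boundary and
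$\cJ=\Z_+\times\{0,1\}$. Suppose that $\sin2\alpha\sin2\beta\ne0$ and
\[ \gamma=\arcsin\min\{|\sin(\alpha+\beta)|,|\sin(\alpha-\beta)|\}>0 . \]
By \cite[Sect.~4]{EKOS}, the bulk spectrum has the gaps $(-\gamma,\gamma)$ and
$(\pi-\gamma,\pi+\gamma)$. Each gap is crossed once by the edge dispersion
$\theta_0(k)$, and the sign of $\theta_0'$ is the topological number
\[ \nu_{2d}=\sgn\big(\sin(\alpha+\beta)\sin(\alpha-\beta)\big). \]

\begin{corollary}\label{cor:AE}
Let $U=D\Gamma$, with non-constant i.i.d.\ phases on all arcs, satisfying
$|\omega_a|\le\delta<\gamma$. Let $I$ be $(-\gamma+\delta,\gamma-\delta)$ or its
shift by $\pi$. Then \eqref{limitlaw} holds for the motion along the boundary,
with $\iota=\nu_{2d}$. If the phases have a density, the spectrum in $I$ is
purely absolutely continuous.
\end{corollary}
\begin{proof}
The two arcs at a vertex have a common neighbor. Each vertex is joined to its
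diagonal neighbors, and consecutive boundary vertices are joined. So (A1) holds,
and (A2) is clear.

Let $U_{\rm b}$ be the disordered walk on the whole plane. The phases move the
spectrum by at most $\delta$, so $g(U_{\rm b})=0$ for $g\in C_c^\infty(I)$. If
the arc $a$ has depth $l$, then $U^k\delta_a=U_{\rm b}^k\delta_a$ for $|k|<l$.
Expanding $g$ in a Fourier series, we see that $\|g(U)\delta_a\|$ decays faster
than any power of $l$, uniformly in the phases. This proves (A3).

Without disorder,
$\cT(g(\Gamma)J)=\int g(\theta_0(k))\theta_0'(k)\,dk/2\pi$, so
$\iota=\nu_{2d}$. By Appendix B, the phases do not change $\iota$.
\end{proof}
Without disorder we have $1/\kappa=|\theta_0'|$, so $\nu_{2d}/\kappa$ is the
group velocity that appears in the limit theorem of \cite{EKOS}. Thus the edge
formula survives disorder once it is written in terms of the density of states.

\begin{remark}
The bulk behaves differently. On the whole plane the symbol of $\Gamma$ has
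determinant $1$. For $\sin2\alpha\sin2\beta\ne0$ its graph has two components,
which are translates of each other and are invariant under the lattice
$\{x+y\text{ even}\}$. Each has index zero. By Theorem~\ref{thm:main}(1), any
non-constant i.i.d.\ phases give $X_n/n\to0$. This includes the gapless lines
$\sin(\alpha\pm\beta)=0$.
\end{remark}

\section{Comparison with discrete Schr\"odinger operators}
Let $H=H_0+\sum_a\omega_a\Pi_a$ be uniformly bounded, where $H_0$ is
self-adjoint of finite range, the $\omega_a$ are real, and the pair
$(H_0,\omega)$ is stationary and ergodic. We replace $W$ by $H_0$ and
$e^{i\omega_c}$ by $\omega_c$ in (A1)--(A3), and let $I$ be an open interval of
energies. We put $J=i[H,X]$ and $dm=dE/2\pi$.

\begin{theorem}
Theorems \ref{thm:erg}--\ref{thm:main} hold for the evolution $e^{-itH}$, with
averages over real times. If $\cJ$ is finite and $I=\mathbb R$, then $\iota=0$.
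\end{theorem}
\begin{proof}
The proofs are unchanged apart from the following five points.
\begin{enumerate}
\item Choose $s_0>0$ so small that $E\mapsto e^{-is_0E}$ is injective on an
interval containing the spectrum. The time averages are obtained by applying
Lemma~\ref{lem:avg} to $e^{-is_0H}$ and $s_0^{-1}\int_0^{s_0}e^{itH}Be^{-itH}dt$.
\item In Lemma~\ref{lem:density} we use $H_s=H+s\Pi_c$ and the boundary values
of $G=(H-z)^{-1}$. Then $G^s_{cc}=G_{cc}/(1+sG_{cc})$, and
\[
 w^s_c=\frac{2\,{\rm Im}\,G_{cc}}{|1+sG_{cc}|^2},\qquad
 iw^s_{cb}=\frac{(G_{cb}-\overline{G_{bc}})
 +s(G_{cb}\overline{G_{cc}}-\overline{G_{bc}}G_{cc})}{|1+sG_{cc}|^2}.
\]
If ${\rm Im}\,G_{cc}>0$, the two coefficients vanish together only when
$G_{cb}=G_{bc}=0$. For part (3) of Theorem~\ref{thm:main}, we take $Z$ to be the
set where $G_{cc}$ has no boundary value with positive imaginary part, and use
that the spectral measures integrate over $s$ to Lebesgue measure.
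\item In Lemma~\ref{lem:wave} the matrix element is
$is\int_{\Delta_0}w'_cw_c\,dm$.
\item In Lemma~\ref{lem:index} we use Fourier integrals. For finite $\cJ$, a
test function supported outside the spectrum shows that $\iota=0$.
\item In Theorem~\ref{thm:sing} we take $z=E+i\eta$,
\[ R=\sqrt{2\eta}\,(H-\bar z)^{-1},\qquad
 \Theta=(H-z)(H-\bar z)^{-1},\qquad \Phi=i[H,\chi]. \]
Then \eqref{blaschke} holds with the opposite sign, $\|\Phi\|\le2\|H\|$, and
$\int RR^*dm=1$. Energies outside a fixed neighborhood of the spectrum
contribute $O(\eta)$ to the final integral. \qedhere
\end{enumerate}
\end{proof}
By the preprint \cite{OA}, the Anderson model on $\Z^d$, $d\ge3$, with a weak
uniformly distributed potential has an interval of absolutely continuous
spectrum. The last theorem shows that on this interval the time average of every
covariant observable is a non-random function of the energy.

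\appendix
\def\thesection{Appendix \Alph{section}}
\section{Proof of Lemma \ref{lem:avg}}
Fix a compact $K\subset I$. By (A3), $BP_K\in L^p(\cT)$ for $2\le p\le\infty$,
and $M_n^\pm(B)P_K=M_n^\pm(BP_K)$. Conjugation by $U$ is a trace-preserving
automorphism of $\cM$. By the mean ergodic theorem, both sequences converge in
$L^2(\cT)$ to the orthogonal projection $B_K$ of $BP_K$ onto the invariant
elements. We have $\|B_K\|\le\|B\|$, and $B_K=B_{K'}P_K$ for $K\subset K'$. So
the $B_K$ define $\bar B$, and \eqref{trace} follows.

We use the noncommutative individual ergodic theorem of Lance \cite{Lance}, in
the semifinite form of Junge and Xu \cite[Sect.~6]{JX}. It states that the
averages of an element of $L^p(\cT)$, $2<p<\infty$, under a trace-preserving
automorphism converge almost uniformly. That is, for each $\varepsilon>0$ there
is a projection $e\in\cM$ with $\cT(1-e)<\varepsilon$ and
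$\|(M_n^\pm(BP_K)-B_K)e\|\to0$. Therefore, almost surely,
\[ \limsup_{n\to\infty}\|(M_n^\pm(BP_K)-B_K)\delta_a\|
 \le2\|B\|\,\|(1-e)\delta_a\| . \]
Since $\E\|(1-e)\delta_a\|^2<\varepsilon$ and $\varepsilon$ is arbitrary, the
left-hand side vanishes almost surely. The vectors $P_K\delta_a$, with $K$ in a
countable family exhausting $I$, span a dense subspace of $P_I\cH$. Uniform
boundedness gives the strong convergence. \hfill$\square$

\section{Invariance of the edge index}
In the setting of Corollary~\ref{cor:AE}, let $F=\sum_a\omega_a\Pi_a$ and
$U_s=e^{isF}\Gamma$ for $0\le s\le1$. The current $J$ does not depend on $s$.
Take $g,p\in C_c^\infty(I)$ with $gp=g$, and write $g_s=g(U_s)$ and
$p_s=p(U_s)$. By the decay estimate in the proof of the corollary, their trace
norms are bounded uniformly in $s$. The identity
\[ g_{s'}-g_s=(g_{s'}-g_s)p_{s'}+g_s(p_{s'}-p_s) \]
shows that $g_s$ is continuous in trace norm. The same holds for $p_s$, by using
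a further cutoff. The identity then gives
\[ \frac d{ds}\cT(g_sJ)=\cT(\dot g_sp_sJ)+\cT(\dot p_sJg_s). \]
For $k\ge1$ we have
\[ \frac d{ds}U_s^k=i\sum_{l=0}^{k-1}U_s^lFU_s^{k-l},\qquad
 [X,U_s^k]=\sum_{l=0}^{k-1}U_s^{k-l}JU_s^l , \]
and the corresponding formulas hold for $k<0$. Expanding in Fourier series and
using cyclicity, we obtain
\[ \frac d{ds}\cT(g_sJ)
 =i\cT\big(Fp_s[X,g_s]\big)+i\cT\big(F[X,p_s]g_s\big)
 =i\cT\big(F[X,g_s]\big). \]
This is zero, because $F$ is diagonal and $[X,g_s]$ has zero diagonal. Hence
$\iota$ does not depend on $s$. \hfill$\square$

\end{document}
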